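\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dm}{\Delta_{\min}}
\newcommand{\Db}{\bar\Delta}
\newcommand{\hm}{\hat\mu}
\newcommand{\lo}{\underline{\mu}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Rloc}{R^{\mathrm{loc}}}
\newcommand{\Ploc}{P^{\mathrm{loc}}}
\newcommand{\Ppt}{P^{\mathrm{pt}}}
\newcommand{\EBC}{\textsc{Exploration-Biased Covering}}
\newcommand{\Ver}{\textsc{Verify}}
\DeclareMathOperator{\cov}{cov}

\title{A Finite-Time Characterization of the Regret\\ of Gaussian Bandits with Feedback Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

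\begin{document}
\maketitle

\begin{abstract}
The optimal regret of a Gaussian bandit $\mu$ with a feedback graph is asymptotically $2c(\mu)\log T$, but this rate can be misleading for an exponentially long time. Marinov, Mohri and Zimmert (COLT 2022) asked what the optimal finite-time regret is, and on which graphs it is governed by the asymptotic rate. We show that the second question is decided by one graph parameter, the number $\sigma$ of legs of the largest \emph{spider}. On every graph, the worst ratio of the local minimax regret to $c(\mu)+1/\Dm$ lies between $\sqrt\sigma$ and $1+\sigma$, up to logarithmic factors. The upper bound is attained by a new strategy, \EBC, whose regret is at most $(2+\eta)c(\mu)\log T$ plus a term that is bounded in $T$ and locally minimax up to logarithmic factors. We also compare the regret with the asymptotic rate instance by instance. The spider criterion remains valid for graphs with a small dominating set, and the best ratio achievable on all graphs with $K$ vertices is $K^{1/4}$, up to logarithmic factors.
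\end{abstract}

\section{Introduction}\label{sec:intro}

In many sequential decision problems, such as advertising in a social network or recommending related products, trying one option also gives information about some others. A standard model is the \emph{bandit with a feedback graph} \citep{MS11,CKLB12}. Its $K\geq2$ arms are the vertices of a known undirected graph $G$, and $N[j]$ denotes the set made of $j$ and its neighbors. At each round $t\leq T$, an agent who knows the horizon $T\geq2$ plays an arm $A_t$. For every $i\in N[A_t]$, it then observes an independent draw from $\mathcal N(\mu_i,1)$.

An \emph{instance} is a vector $\mu\in[0,1]^K$ with a unique best arm $a^*$, of mean $\mu_*$. We write $\Delta_i=\mu_*-\mu_i$ for the gaps and $\Dm$ for the smallest positive one. The agent wants to minimize the regret $R_T(\mu)=\E_\mu\sum_{t\leq T}\Delta_{A_t}$. For a vector $x$ and a set $S$, let $x(S)=\sum_{j\in S}x_j$.

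The limit $T\to\infty$ is well understood. If $\mu_*<1$, a strategy with subpolynomial regret on all instances satisfies $\liminf R_T(\mu)/\log T\geq2c(\mu)$, where
\begin{equation}\label{eq:c}
c(\mu)=\min\big\{\ip{x}{\Delta}\;:\;x\geq0,\quad x(N[i])\geq\Delta_i^{-2}\ \text{ for all } i\neq a^*\big\}\;.
\end{equation}
This rate can be approached by tracking a plug-in solution of~\eqref{eq:c} while forcing some exploration \citep{GL97,WGS15,CMP17}. Without edges, $c(\mu)$ also describes the regret at moderate horizons \citep{GMS19}. With edges it may not. On a complete graph $c(\mu)=0$, whereas separating the two best arms costs about $1/\Dm$. The fair benchmark is thus $c(\mu)+1/\Dm$, and even this one can be too small by a power of $K$.

This led \citet{MMZ22a} to pose two open problems: to characterize the finite-time instance-dependent optimal regret, and to characterize the graphs on which it is bounded by the asymptotic rate at reasonable horizons. The closest work is their companion paper \citep{MMZ22b}. It shows that finite-time optimality has no unique meaning, and proposes to judge a strategy on perturbations of the instance. It introduces a complexity $d^*$ based on linear programs with clipped gaps, and proves a lower bound of that order. Its algorithm matches $d^*$ up to powers of $\log T$ and graph-dependent terms, and matches the asymptotic rate up to a constant factor. For the second problem, it gives a sufficient condition, met by stars, and one graph on which every strategy exceeds the benchmark by a factor of order $K^{1/8}$. To our knowledge, neither a necessary and sufficient condition nor the worst possible factor was known.

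\paragraph*{Contributions}
We consider two readings of these problems. In the \emph{local} one, which follows \citet{MMZ22b}, a strategy is judged at $\mu$ by its worst regret on the instances obtained by raising one mean. In the \emph{pointwise} one, its regret at $\mu$ itself is compared with the benchmark.
\begin{itemize}[itemsep=0cm]
\item We give a strategy with regret at most $(2+\eta)c(\mu)\log T$ plus a remainder that is bounded in $T$ (Theorem~\ref{thm:upper}). It is locally minimax at every horizon, up to logarithmic factors (Theorem~\ref{thm:local}).
\item We solve the second problem in the local reading, for all graphs. The asymptotic rate governs the finite-time regret if and only if the graph has no large spider (Theorem~\ref{thm:spider} and Corollary~\ref{cor:spider}). This amounts to excluding two explicit families of induced subgraphs.
\item In the pointwise reading, we prove that the worst factor is $K^{1/4}$, up to logarithms (Theorems~\ref{thm:ptlower} and~\ref{thm:ptupper}). The earlier results left it between $K^{1/8}$ and $K^{1/2}$. Here the spider criterion is sufficient on all graphs, and necessary on those with a small dominating set. We do not characterize the other graphs in this reading.
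\end{itemize}

Our starting point is an idea of \citet{BGK22} for best-arm identification. They replace the plug-in estimate by a point of the confidence region whose gaps are enlarged and equalized, and they control this bias by a multiplicative regularity bound on the optimal allocation. Forced exploration is then no longer needed, and the analysis becomes non-asymptotic. We carry this over to~\eqref{eq:c}. The cost of the bias now depends on the graph, and spiders are what makes it large.

Other finite-time results are of a different kind. \citet{CKLB12} and \citet{BES14} bound the regret through clique covers and dominating sets, and do not recover $c(\mu)$. \citet{WF23} recover the asymptotic constant in general models, with a remainder governed by a complexity of the model class. \citet{ACDK15} and \citet{KC23} study the worst-case regret.

Section~\ref{sec:strategy} describes the strategy and its guarantees. Section~\ref{sec:allocation} relates the allocation problem to the structure of the graph, and Section~\ref{sec:pointwise} treats the pointwise reading. All proofs are in the appendices. The letter $C$ denotes universal constants that may change from one occurrence to the next. Inequalities between vectors, maxima $\vee$ and minima $\wedge$ are coordinatewise.

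\section{The \EBC{} strategy}\label{sec:strategy}

\subsection{Biased Gaps}

For a vector $d$ with positive entries, consider the allocation problem and its dual:
\begin{align}
h(d)&=\min\big\{\ip{x}{d}\;:\;x\geq0,\quad x(N[i])\geq d_i^{-2}\ \text{ for all }i\big\}\label{eq:h}\\
&=\max\Big\{\sum_iy_id_i^{-2}\;:\;y\geq0,\quad y(N[j])\leq d_j\ \text{ for all }j\Big\}\;.\label{eq:dual}
\end{align}
Let $\Db=\Db(\mu)=\Delta\vee\Dm$ be the gap vector in which the best arm receives the gap $\Dm$. We define
\[
H(\mu)=h(\Db)\;,\qquad D(\mu)=\max_{\Dm\leq\eps\leq1}h(\Delta\vee\eps)\;,\qquad D_T(\mu)=\max_{\Dm\leq\eps\leq1}\min\{T\eps,\,h(\Delta\vee\eps)\}\;.
\]
The quantity $D$ is a close variant of the complexity $d^*$ of \citet{MMZ22b}, which keeps only the constraints of the arms with gap $O(\eps)$. The next lemma shows that $H$ is our benchmark up to a factor $2$, and gives the regularity that we need.

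\begin{lemma}\label{lem:reg}\leavevmode
\begin{enumerate}[label=(\roman*),itemsep=0cm,topsep=0cm]
\item $1/\min_id_i\leq h(d)\leq\sum_i1/d_i$.
\item If $d/p\leq d'\leq qd$, then $h(d')\leq p^2q\,h(d)$. If $\Delta(\mu)/p\leq\Delta(\mu')\leq q\Delta(\mu)$, then $c(\mu')\leq p^2q\,c(\mu)$.
\item $\max\{c(\mu),1/\Dm\}\leq H(\mu)\leq c(\mu)+1/\Dm$, and $H(\mu)\leq D(\mu)\leq\sqrt K\,H(\mu)$.
\end{enumerate}
\end{lemma}

By (i), $1\leq D_T\leq D$, and $D_T=D$ as soon as $T\geq K/\Dm^2$.

Suppose that $\mu$ lies in a confidence region $\prod_i[\hm_i\pm r_i]$. The \emph{biased gaps} are
\begin{equation}\label{eq:biased}
g_i=\max_j(\hm_j+r_j)-(\hm_i-r_i)\;.
\end{equation}
They dominate the true gaps, so solving~\eqref{eq:h} for $g$ never underprices an arm. While the data are scarce they are all comparable, and the solution is essentially a smallest fractional dominating set. This is the analogue of uniform sampling on a graph. Fractional solutions are turned into plays by randomized rounding.

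\begin{lemma}\label{lem:round}
Let $\eta\in(0,1]$ and $\lambda\geq4\eta^{-2}\log(4K/\eta)$. Let $x,w\geq0$ be vectors with $x(N[i])\geq b_i\geq1$ for all $i$. There is a vector $n$ of nonnegative integers, all at most $\lceil\lambda\max_ib_i\rceil$, such that
\[
n(N[i])\geq\lambda b_i\ \text{ for all }i\;,\qquad\ip nw\leq(1+\eta)^2\lambda\ip xw\;.
\]
\end{lemma}

We call $n$ a \emph{$\lambda$-rounding} of $x$, the demands $b$ and the costs $w$ being those of the program that $x$ solves. Playing $n$ means playing each arm $j$ exactly $n_j$ times.

\subsection{The Strategy}

The strategy follows the biased allocations until all gaps are known up to a small relative error. The confidence level of this stage does not depend on $T$. Only the final check uses the level $1/T$, and by then the cheapest allocation is known. Separating estimation from verification is a classical device \citep[see e.g.][]{LS17,DM23}.

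\begin{algo}[\EBC, with parameter $\eta\in(0,1/100{]}$]\label{alg:ebc}
The strategy makes \emph{runs} $k=1,2,\dots$ Run $k$ starts from $d=(1,\dots,1)$ and uses
\[
u=u_k=K2^{2^k}/\eta\;,\qquad\lambda=\lambda_k=20\eta^{-2}\log u_k\;.
\]
It has one \emph{phase} for each $\eps=1,\frac12,\dots,2^{-(2^k-1)}$:
\begin{enumerate}[itemsep=0cm]
\item If $T\eps\leq2h(d)$, play an arm minimizing $d_i$ until the end.
\item Play a $\lambda$-rounding of a solution of $h(d)$. Let $\hm_i$ be the average of the first $\lceil\lambda/d_i^2\rceil$ observations of arm $i$ in this phase, clipped to $[0,1]$.
\item If $\hm$ has a unique best arm and $d\leq4\Db(\hm)$, call $\Ver(\hm)$. If it aborts, go to the next run.
\item Otherwise compute $g$ by~\eqref{eq:biased} with $r=\eta d$, and set $d\leftarrow(g\wedge1)\vee(\eps/2)$.
\end{enumerate}
\end{algo}

\paragraph*{The procedure $\Ver(\hm)$}
Let $a$ be the best arm of $\hm$ and let $e=\Db(\hm)$. Take a solution $x$ of $c(\hm)$ with $x_a\geq e_a^{-2}$, which is possible because arm $a$ has cost zero. Let $n$ be a $\lambda$-rounding of $x$ for the demands $(e_i^{-2})_{i\leq K}$, and let
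\[
J=\Big\lceil\frac{2\log T}{(1-20\eta)^2\lambda}\Big\rceil\;.
\]
The procedure works in blocks. Blocks $1,\dots,J$ each play $n$, and every later block plays arm $a$ exactly $\lceil\lambda/e_a^2\rceil$ times. After block $j$, it tests all arms if $j\leq J$, and only arm $a$ otherwise. Arm $i$ passes if the average of its first $\lceil j\lambda/e_i^2\rceil$ observations within the procedure is at distance at most $8\eta e_i$ from $\hm_i$. The procedure aborts at the first failed test.

\subsection{Theoretical Results}

\begin{theorem}[Non-asymptotic bound]\label{thm:upper}
For every graph, instance and horizon, Algorithm~\ref{alg:ebc} satisfies
\[
R_T(\mu)\leq(2+C\eta)\min\{c(\mu),\,CD_T(\mu)\}\log T+\frac{C}{\eta^2}\,D_T(\mu)\log^2\frac{K}{\eta\,(\Dm\vee T^{-1/2})}\;.
\]
\end{theorem}

Two consequences are worth stating:
\begin{itemize}[itemsep=0cm]
\item the leading constant is arbitrarily close to the optimal one, and the second term is at most $C\eta^{-2}D(\mu)\log^2(K/(\eta\Dm))$ whatever the horizon;
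\item for $\eta=1/100$,
\begin{equation}\label{eq:simple}
R_T(\mu)\leq CD_T(\mu)\log^2(KT)\;.
\end{equation}
\end{itemize}

To state the matching lower bound, let $\mu\in[0,1/2]^K$, which leaves room to raise a mean. Let $\mu^{i,\eps}$ be obtained from $\mu$ by setting the mean of arm $i$ to $\mu_*+\eps$. The neighborhood $\mathcal V(\mu)$ consists of $\mu$ and of all $\mu^{i,\eps}$ with $\Dm\leq\eps\leq1/2$. None of these instances has a smaller minimal gap than $\mu$. The \emph{local minimax regret} is
\[
\Rloc_T(\mu)=\inf_{\text{strategies}}\ \sup_{\nu\in\mathcal V(\mu)}R_T(\nu)\;,
\]
where the strategy may depend on $\mu$.

\begin{theorem}[Local minimax regret]\label{thm:local}
For every graph, every instance $\mu\in[0,1/2]^K$ and every horizon,
\[
D_T(\mu)/608\;\leq\;\Rloc_T(\mu)\;\leq\;CD_T(\mu)\log^2(KT)\;.
\]
Algorithm~\ref{alg:ebc} with $\eta=1/100$ attains the upper bound for all $\mu$ simultaneously.
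\end{theorem}

For large $T$, this order of magnitude and the perturbations used to prove it are essentially due to \citet{MMZ22b}. What Theorems~\ref{thm:upper} and~\ref{thm:local} add is the sharp leading constant with a remainder bounded in $T$, and the treatment of all horizons.

\section{About the allocation problem}\label{sec:allocation}

In the local reading, the second problem asks for which graphs the \emph{local price}
\[
\Ploc_T(G)=\sup_{\mu\in[0,1/2]^K}\frac{\Rloc_T(\mu)}{H(\mu)}
\]
is small. By Theorem~\ref{thm:local}, this is a question on $h$ alone: by how much can $h$ increase when the small gaps are raised? Set $\Lambda(G)=\sup_\mu D(\mu)/H(\mu)$.

\subsection{Spiders}

A \emph{spider with $s$ legs} consists of $2s+1$ distinct vertices, a \emph{head} $z$, \emph{knees} $p_1,\dots,p_s$ and \emph{feet} $f_1,\dots,f_s$, such that:
\begin{itemize}[itemsep=0cm]
\item the head is adjacent to every knee and to no foot;
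\item $p_i$ is adjacent to $f_j$ if and only if $i=j$;
\item the feet are pairwise non-adjacent.
\end{itemize}
Edges between knees are arbitrary. The \emph{spider number} $\sigma(G)\geq0$ is the largest number of legs of a spider in $G$.

To see why spiders matter, let the head be optimal, the knees almost optimal, and the feet somewhat worse. Asymptotically the head observes the knees for free, and the knees observe the feet at a low cost. If one foot turns out to be the best arm, however, all the knees become expensive, and no vertex of the spider observes two feet.

\subsection{Characterization of the Graphs}

It turns out that there is no other obstruction.

\begin{theorem}\label{thm:spider}
For every graph $G$,
\[
\tfrac13\sqrt{\sigma(G)}\;\leq\;\Lambda(G)\;\leq\;32\,\sigma(G)+4\;.
\]
\end{theorem}

These bounds do not depend on $K$ or on the number of scales in the gaps.

\begin{corollary}\label{cor:spider}
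For every graph and every $T\geq16K^3$,
\[
\sqrt{\sigma(G)}/C\;\leq\;\Ploc_T(G)\;\leq\;C(1+\sigma(G))\log^2T\;.
\]
Moreover, for any class of graphs the following are equivalent:
\begin{enumerate}[label=(\alph*),itemsep=0cm]
\item $\Lambda$ is bounded on the class;
\item $\sigma$ is bounded on the class;
\item for some $s$, no graph of the class has as an induced subgraph either the star with $s$ edges, each subdivided once, or the clique on $s$ vertices with a pendant vertex attached to each of them.
\end{enumerate}
\end{corollary}

At polynomial horizons $T\geq16K^3$, the local price is therefore polylogarithmic in $K$ if and only if $\sigma$ is. Theorems~\ref{thm:upper} and~\ref{thm:spider} also give
\[
R_T(\mu)\leq(2+C\eta)\,c(\mu)\log T+\frac{C(1+\sigma(G))}{\eta^2}\Big(c(\mu)+\frac1{\Dm}\Big)\log^2\frac K{\eta\Dm}\;.
\]

The criterion is often easy to check. The spider number is at most the maximal degree. It is at most $1$ if there is no induced path on four vertices, since two legs contain such a path; this covers stars and disjoint unions of cliques. It is at most $2$ for interval graphs, since three feet form an asteroidal triple. It is at most $25$ for unit disk graphs, by comparing areas.

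\section{The pointwise price}\label{sec:pointwise}

We now look for one strategy whose regret at each instance is comparable to the benchmark of that same instance. The \emph{pointwise price} is
\[
\Ppt_T(G)=\inf_{\text{strategies}}\ \sup_\mu\frac{R_T(\mu)}{H(\mu)}\;.
\]
By~\eqref{eq:simple} and Theorem~\ref{thm:spider}, $\Ppt_T(G)\leq C(1+\sigma(G))\log^2(KT)$. Let $\gamma(G)$ be the size of a smallest dominating set.

\begin{theorem}[Lower bound]\label{thm:ptlower}
If $\sigma(G)\geq5\gamma(G)$ and $T\geq K^3$, then
\[
\Ppt_T(G)\geq\frac1{512}\Big(\frac{\sigma(G)}{\gamma(G)}\Big)^{1/4}\;.
\]
\end{theorem}

The spider criterion is thus also necessary and sufficient for a polylogarithmic pointwise price whenever $\gamma$ is polylogarithmic. This includes all graphs in which one arm reveals the others. As in the example of \citet{MMZ22b}, the proof forces a choice between cheap and fast exploration.

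In the worst case, Lemma~\ref{lem:reg} and~\eqref{eq:simple} only give a price of order $\sqrt K$. To do better, a strategy must learn which of the nearly optimal arms are very cheap before using them to observe the others. The next one does so through arms with many neighbors.

\paragraph*{Probes}
Let $L=\lceil8\log(2KT^2)\rceil$. The strategy keeps an interval $[\lo_i,\overline\mu_i]$ for each arm, initially $[0,1]$, whose length $w_i$ we call the \emph{width} of $i$. To \emph{probe $j$ at precision $r\leq1$} is to play $j$ exactly $\lceil L/r^2\rceil$ times and then, for each $i\in N[j]$, to intersect the interval of $i$ with the interval of length $r$ centered at the new average. If an interval becomes empty, the strategy plays arbitrarily. Let $\lo_*=\max_i\lo_i$. The biased gaps are now measured from this level: $g_i=\lo_*-\lo_i$.

\paragraph*{Covers}
For a set $S$ of arms and positive prices $\pi$, let
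\[
\cov(S,\pi)=\min\{\ip z\pi\;:\;z\geq0,\quad z(N[i])\geq1\ \text{ for all }i\in S\}\;.
\]
The greedy algorithm finds a set of arms that dominates $S$ and has total price at most $(1+\log K)\cov(S,\pi)$ \citep{Chv79}. To \emph{clear $S$ with prices $\pi$} in phase $\eps$ is to probe each arm of this set at precision $\eps/2$. Clearing ends the phase.

\begin{algo}\label{alg:pt}
Let $\rho=K^{1/4}$. At the start of each phase $\eps=1,\frac12,\frac14,\dots$, fix
\[
S=\{i:g_i\leq2\eps\}\;,\qquad\omega=1+g/\eps\;,\qquad V=\cov(S,\omega)\;.
\]
If $S$ has one element, play it until the end. Otherwise fix a dual solution $y\geq0$, supported on $S$, with $y(S)=V$ and $y(N[j])\leq\omega_j$ for all $j$. Then, for $B=1,2,4,\dots$ until the phase ends:
\begin{enumerate}[itemsep=0cm]
\item If $V\leq\rho B$, clear $S$ with prices $\omega$.
\item Draw $L$ arms independently from $y/V$, and probe each at precision $\eps/\sqrt{\rho B}$.
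\item For each power of two $r\in[\rho/B,1]$: as long as some $N[j]$ contains at least $K\omega_j/(\rho Br^2)$ arms of width greater than $r\eps$, probe such a $j$ at precision $r\eps$.
\item Let $\theta=\rho B/\min\{K,B^2\}$ and $\pi=\theta+g/\eps$, with the current $g$. If $\cov(S,\pi)\leq54L\rho B$, clear $S$ with prices $\pi$.
\end{enumerate}
\end{algo}

Step 2 brings $\lo_*$ close to $\mu_*$. Step 3 lowers the prices of most of the cheap arms. The surcharge $\theta$ in Step 4 limits the duration of the phase, in case a better arm is still hidden.

\begin{theorem}[Upper bound]\label{thm:ptupper}
For every graph, instance and horizon, Algorithm~\ref{alg:pt} satisfies
\[
R_T(\mu)\leq CK^{1/4}H(\mu)\log^4(KT)\;.
\]
\end{theorem}

Apply Theorem~\ref{thm:ptlower} to a spider with $\lfloor K/2\rfloor-1$ legs, completed by one or two vertices adjacent to all others. For $K\geq12$ and $T\geq K^3$, we obtain
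\[
K^{1/4}/C\;\leq\;\max_{G\text{ with }K\text{ vertices}}\Ppt_T(G)\;\leq\;CK^{1/4}\log^4T\;.
\]

\section{Conclusion}

Following the allocation of biased gaps gives a strategy that approaches the optimal asymptotic constant and is locally minimax up to logarithmic factors. The worst-case cost of the bias is polynomially equivalent to the spider number. This identifies the graphs on which the local minimax regret is governed by the asymptotic rate. Instance by instance, the unavoidable loss is $K^{1/4}$ on the worst graphs.

The pointwise price remains undetermined on graphs where $\sigma$ is large but $\sigma/\gamma$ is not. We have not tried to optimize the logarithmic factors. Directed graphs would need new arguments, since both the construction of spiders and Step 2 of Algorithm~\ref{alg:pt} use the symmetry of the edges.

\appendix

\section*{Appendix outline}
\begin{enumerate}[label=\Alph*.,itemsep=0cm]
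\item Regularity and rounding (Lemmas~\ref{lem:reg} and~\ref{lem:round})
\item The non-asymptotic bound (Theorem~\ref{thm:upper})
\item The local minimax regret (Theorem~\ref{thm:local})
\item The characterization by spiders (Theorem~\ref{thm:spider} and Corollary~\ref{cor:spider})
\item The pointwise lower bound (Theorem~\ref{thm:ptlower})
\item The pointwise upper bound (Theorem~\ref{thm:ptupper})
\end{enumerate}

We use two standard facts. First, an average of $n$ independent standard Gaussian variables exceeds $r>0$ with probability at most $e^{-nr^2/2}$. Second, let $Z_j(t)$ be the number of plays of $j$ in the first $t$ rounds, and let $x_j=\E_\mu Z_j(t)$. The chain rule for the Kullback--Leibler divergence and Pinsker's inequality show that every event $E$ determined by these rounds and by the internal randomness of the strategy satisfies
\begin{equation}\label{eq:pinsker}
|\P_\mu(E)-\P_\nu(E)|^2\leq\frac14\sum_ix(N[i])\,(\mu_i-\nu_i)^2\;.
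\end{equation}

\section{Proofs of Lemmas~\ref{lem:reg} and~\ref{lem:round}}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
(i) A feasible $x$ has total mass at least $(\min_id_i)^{-2}$, and each unit costs at least $\min_id_i$. For the upper bound, take $x_i=d_i^{-2}$.

(ii) If $x$ is feasible for the first program, then $p^2x$ is feasible for the second, whose unit costs are at most $q$ times larger.

(iii) A solution of $h(\Db)$ is feasible in~\eqref{eq:c}, so $c\leq H$, and $1/\Dm\leq H$ by (i). Conversely, take a solution of~\eqref{eq:c} and reset $x_{a^*}$ to $\Dm^{-2}$. This satisfies all the constraints of $N[a^*]$ and does not affect the others, so $H\leq c+1/\Dm$. Taking $\eps=\Dm$ gives $H\leq D$. Finally, for $\eps\geq\Dm$, (i) gives $h(\Delta\vee\eps)\leq K/\eps$ and (ii) gives $h(\Delta\vee\eps)\leq(\eps/\Dm)H\leq\eps H^2$. The geometric mean of these bounds is $\sqrt KH$.
\end{proof}

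\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let the $n_j$ be independent Poisson variables with means $(1+\eta)\lambda x_j$. By Chernoff's bound, $\P(n(N[i])<\lambda b_i)\leq e^{-\eta^2\lambda/4}\leq\eta/(4K)$. By Markov's inequality, the bound on $\ip nw$ fails with probability at most $1/(1+\eta)\leq1-\eta/2$. All the requirements thus hold with probability at least $\eta/4$. Truncating the $n_j$ at $\lceil\lambda\max_ib_i\rceil$ preserves them.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

We let the strategy continue after round $T$, but count only the regret of the first $T$ rounds. Let $\eps_0=\Dm\vee T^{-1/2}$. A run is \emph{good} if $|\hm_i-\mu_i|\leq\eta d_i$ for all $i$ in each of its phases, and if \Ver, when called, never aborts. The input of \Ver{} is \emph{$\zeta$-accurate} if $|\hm_i-\mu_i|\leq\zeta e_i$ for all $i$. In Steps 1 to 3 we fix a run and condition on the past.

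\subsection*{Step 1: probability and length of a run}

Some estimate of the run violates its bound with probability at most $2K2^ke^{-\lambda\eta^2/2}\leq u^{-9}$. If none does, the input of \Ver{} is $4\eta$-accurate, and the procedure aborts with probability at most $2K\sum_{j\geq1}e^{-8\eta^2\lambda j}\leq u^{-9}$. The run is thus good with probability at least $1-u^{-8}$.

We always have $d\geq\eps$, and $e\geq\eps/4$ in \Ver. A phase or a block therefore lasts at most $K\lceil16\lambda/\eps^2\rceil$ rounds. If the exit in line 1 is taken, then $T\leq2h(d)/\eps\leq2K/\eps^2$. Hence each block costs at most $Cu^3$, and so does the whole run outside \Ver.

\subsection*{Step 2: the cost of \Ver}

\begin{lemma}\label{lem:verify}
If $\hm$ is $12\eta$-accurate, then $c(\mu)\leq u$ and the regret of $\Ver(\hm)$ is at most $(1+C\eta)(2\log T+\lambda)c(\mu)$. Otherwise, its expected regret given $\hm$ is at most $Cu^3$.
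\end{lemma}

\begin{proof}
In the first case, $|\mu_a-\mu_i-e_i|\leq24\eta e_i$ for $i\neq a$, because $e_a\leq e_i$. So $a=a^*$, and the blocks after the $J$-th cost nothing. By Lemma~\ref{lem:round} and Lemma~\ref{lem:reg}(ii), each earlier block costs
\[
\ip n\Delta\leq(1+24\eta)(1+\eta)^2\lambda\,c(\hm)\leq(1+C\eta)\lambda\,c(\mu)\;.
\]
The bound follows from the definition of $J$. Also $\Dm\geq e_a/2\geq\eps/8$, so $c(\mu)\leq8K/\eps\leq u$.

In the second case, some arm $i$ has $|\hm_i-\mu_i|>12\eta e_i$. It passes its $j$-th test with probability at most $e^{-8\eta^2\lambda j}\leq2^{-j}$. On average, at most two of the first $J$ blocks are therefore played. If we can take $i=a$, this bound holds for all the blocks and we are done. If $a=a^*$, the later blocks cost nothing. In the remaining case,
\[
\mu_{a^*}>\mu_a\geq\hm_a-12\eta e_a\geq\hm_{a^*}+(1-12\eta)e_{a^*}\;.
\]
Arm $a^*$ then passes its $J$-th test with probability at most $e^{-J\lambda(1-20\eta)^2/2}\leq1/T$, so the later blocks contribute at most $1$.
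\end{proof}

\subsection*{Step 3: the cost of a good run}

We claim that each phase of a good run starts with
\begin{equation}\label{eq:inv}
\Delta\vee\eps\;\leq\;d\;\leq\;2(\Delta\vee\eps)\;.
\end{equation}
This is clear for $\eps=1$. Assume it for $\eps$. For every $j$,
\[
\hm_j+\eta d_j\leq\mu_*-\Delta_j+4\eta(\Delta_j\vee\eps)\leq\mu_*+4\eta\eps\;.
\]
Hence $\Delta_i\leq g_i\leq\Delta_i+8\eta(\Delta_i\vee\eps)\leq2(\Delta_i\vee\frac\eps2)$, which gives~\eqref{eq:inv} for $\eps/2$.

Next, a phase with $\eps\leq\eps_0$ is the last one. If $\eps\leq T^{-1/2}$, then $h(d)\geq1/d_{a^*}\geq1/(2\eps)\geq T\eps/2$, and line 1 exits. If $\eps\leq\Dm$ and line 1 does not exit, then $d\leq2\Db$. It follows that $\Db(\hm)\geq(1-4\eta)\Db\geq d/4$, and \Ver{} is called. In particular, all phases have $\eps>\eps_0/2$.

Let $\eps'=\eps\vee\Dm\in[\eps,2\eps]$. By~\eqref{eq:inv} and Lemma~\ref{lem:reg}(ii), $h(d)\leq8h(\Delta\vee\eps')$, and so $\min\{T\eps,h(d)\}\leq8D_T$. This has three consequences.
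\begin{itemize}[itemsep=0cm]
\item The exit in line 1 plays an arm of gap at most $d_{a^*}\leq2\eps$. It costs at most $2T\eps\leq32D_T$.
\item If line 2 is executed, then $h(d)<T\eps$ and hence $h(d)\leq8D_T$. As $\Delta\leq d$, this line costs at most $16\lambda D_T$.
\item If \Ver{} is called, then $\Db/2\leq d\leq4e\leq8\Db$. Thus $c(\mu)\leq H\leq128h(d)\leq C_0D_T$, with $C_0=1024$.
\end{itemize}
Put $\bar c=\min\{c(\mu),C_0D_T\}$. By Lemma~\ref{lem:verify}, a good run $k$ costs at most $C2^k\lambda_kD_T$, plus $(2+C\eta)\bar c\log T$ if it calls \Ver.

\subsection*{Step 4: summing over the runs}

At most one good run calls \Ver. Let $k_0$ be the first $k$ with $2^{-(2^k-1)}\leq\eps_0$. By Step 3, a good run $k\geq k_0$ is the last one. So a run $k>k_0$ takes place with probability at most $u_{k-1}^{-8}\leq u_k^{-4}$. As $2^k\lambda_k\leq Cu_k^3$, the expected cost of all good runs is at most
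\[
(2+C\eta)\bar c\log T+CD_T\Big(\sum_{k\leq k_0}2^k\lambda_k+\sum_{k>k_0}u_k^{-1}\Big)\leq(2+C\eta)\bar c\log T+\frac C{\eta^2}D_T\log^2\frac K{\eta\eps_0}\;.
\]
Run $k$ takes place and is not good with probability at most $u_k^{-8}$. If it calls \Ver{} with a $12\eta$-accurate input, then $c(\mu)\leq u_k$, and so $c(\mu)\leq u_k\min\{c(\mu),1\}\leq u_k\bar c$. By Step 1 and Lemma~\ref{lem:verify}, the expected cost of these runs is at most
\[
C\sum_ku_k^{-8}\big(u_k^3+\lambda_ku_k+u_k\bar c\log T\big)\leq C+C\eta\,\bar c\log T\;.
\]
Since $D_T\geq1$, the theorem follows.\qed

\section{Proof of Theorem~\ref{thm:local}}

\paragraph*{Upper bound}
By~\eqref{eq:simple}, it suffices to show that $D_T(\nu)\leq3D_T(\mu)$ for $\nu=\mu^{i,\eps}$. Let $\eps'\in[\Dm(\nu),1]$, so that $\eps'\geq\eps\geq\Dm(\mu)$. Set $d=\Delta(\mu)\vee\eps'$ and $d'=\Delta(\nu)\vee\eps'$. Then $d_j\leq d'_j\leq2d_j$ for $j\neq i$, and $d'_i=\eps'\leq d_i$. Adding $\eps'^{-2}$ to coordinate $i$ of a solution of $h(d)$ shows that $h(d')\leq2h(d)+1/\eps'\leq3h(d)$.

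\paragraph*{Lower bound}
Fix a strategy and let $R$ be the supremum of its regret over $\mathcal V(\mu)$. Fix $\eps\in[\Dm,1/2]$ and $d=\Delta\vee\eps$. We show that $304R\geq\min\{T\eps,h(d)\}$. This suffices, because by Lemma~\ref{lem:reg}(ii) the values $\eps>1/2$ increase this minimum by a factor at most $2$. We may assume that $R<T\eps/8$.

Let $b$ be an arm of gap $\Dm$. The instances $\mu^{a^*,\eps}$ and $\mu^{b,\eps}$ are at squared distance at most $5\eps^2$. By~\eqref{eq:pinsker}, for $t\leq\lceil1/(5\eps^2)\rceil$ the two laws of $A_t$ are at total variation distance at most $1/2$. At each such round, the two regrets then sum to at least $\eps/2$. Hence $4R\geq\min\{T\eps,1/(5\eps)\}$, and our assumption gives
\[
1/\eps\leq20R\;.
\]

Now let $t=\lceil8R/\eps\rceil\leq T$ and $x_j=\E_\mu Z_j(t)$. We have $t\eps\leq8R+1/(4\eps)\leq13R$, so $\ip xd\leq R+t\eps\leq14R$. Let $i$ be an arm with $x_i<t/4$. By Markov's inequality, the event $\{Z_i(t)\geq t/2\}$ has probability at most $1/2$ under $\mu$, and at least $1-2R/(t\eps)\geq3/4$ under $\mu^{i,\eps}$. Since $\Delta_i+\eps\leq2d_i$, Inequality~\eqref{eq:pinsker} gives $16x(N[i])\geq d_i^{-2}$.

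At most four arms have $x_i\geq t/4$. Adding $d_i^{-2}$ to these coordinates makes $16x$ feasible in~\eqref{eq:h}. Therefore $h(d)\leq16\cdot14R+4/\eps\leq304R$.\qed

\section{Proofs of the results of Section~\ref{sec:allocation}}

\subsection{Lower bound in Theorem~\ref{thm:spider}}\label{app:instance}

Take a spider with $s\geq1$ legs and let $\eps=1/(4K)$. Give the head the mean $1/2$, the knees the gap $\eps/\sqrt s$, the feet the gap $\eps$, and all other arms the gap $1/2$. In $h(\Db)$, put mass $s/\eps^2$ on the head, $\eps^{-2}$ on each knee, and $4$ on each arm outside the spider. This is feasible, so
\begin{equation}\label{eq:Hspider}
H(\mu)\leq\frac{2\sqrt s}\eps+2K\leq\frac{3\sqrt s}\eps\;.
\end{equation}
In the dual~\eqref{eq:dual} of $h(\Delta\vee\eps)$, put mass $\eps$ on each foot. This is feasible because a vertex of the spider observes at most one foot, and $s\eps\leq1/2$. Hence $D(\mu)\geq h(\Delta\vee\eps)\geq s/\eps$, and $\Lambda(G)\geq\sqrt s/3$.

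\subsection{Upper bound in Theorem~\ref{thm:spider}}

Fix $\mu$. Write $d=\Db$, $\sigma=\sigma(G)$ and $F(\eps)=h(d\vee\eps)$. Then $F(\eps)=H$ for $\eps\leq\Dm$, so $D=\sup_{0<\eps\leq1}F(\eps)<\infty$. Let $M=2(1+8\sigma)$. We will prove that
\begin{equation}\label{eq:rec}
F(\eps)\leq MH+\tfrac12F(\eps/M)\;.
\end{equation}
Taking the supremum over $\eps$ then gives $D\leq2MH=(32\sigma+4)H$.

Let $\eps'=\eps/M$, let $P=\{j:d_j\leq\eps'\}$ be the set of \emph{cheap} arms, and write $N[P]=\bigcup_{p\in P}N[p]$. Let $y$ solve the dual of $F(\eps)$, and set $q_i=\eps y_i/(d_i\vee\eps)^2$. Then
\begin{equation}\label{eq:q}
\sum_iq_i=\eps F(\eps)\;,\qquad q(N[j])\leq\frac{d_j\vee\eps}\eps\;,\qquad\sum_{k\in N[i]\,:\,d_k\geq d_i}q_k\leq\frac{\eps\,y(N[i])}{(d_i\vee\eps)^2}\leq1\;.
\end{equation}

\paragraph*{Step 1: arms that no cheap arm observes}
Let $x$ solve $h(d)$. If $i\notin N[P]$, then $N[i]$ does not meet $P$. For $j\notin P$ we have $d_j\vee\eps\leq Md_j$. Therefore
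\[
\frac1\eps\sum_{i\notin N[P]}q_i\leq\sum_{i\notin N[P]}y_i\,x(N[i])\leq\sum_{j\notin P}x_j\,y(N[j])\leq M\sum_jx_jd_j=MH\;.
\]

\paragraph*{Step 2: building a spider from the dual solution}
For a vertex $z$, let $Y_z$ be the set of arms outside $N[z]$ that have a neighbor in $P\cap N[z]$. We claim that
\[
q(Y_z)\leq8\sigma\;.
\]
Choose such a neighbor $p(i)$ for each $i\in Y_z$. It differs from $z$, since $i\notin N[z]$. By~\eqref{eq:q}, $q_i\leq q(N[p(i)])\leq1$.

Select each $i\in Y_z$ independently with probability $q_i/4$. Keep a selected $i$ unless another selected vertex $k$ is adjacent to $p(i)$, or is adjacent to $i$ and has $d_k\geq d_i$. By~\eqref{eq:q} and a union bound, a selected vertex is kept with probability at least $1/2$. So in some outcome at least $q(Y_z)/8$ vertices are kept.

The kept vertices are pairwise non-adjacent, and none is adjacent to $z$. For a kept $i$, the vertex $p(i)$ is adjacent to $z$, to $i$, and to no other kept vertex. The kept vertices are thus the feet of a spider with head $z$, which proves the claim.

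\paragraph*{Step 3: arms that a cheap arm observes}
Let $x'$ solve $h(d\vee\eps')$, so that $\eps'^2x'(N[p])\geq1$ for $p\in P$. If $p\in P$ and $i\in N[p]$, then $i\in N[z]\cup Y_z$ for every $z\in N[p]$. Hence
\[
q(N[P])\leq\eps'^2\sum_zx'_z\big(q(N[z])+q(Y_z)\big)\leq(1+8\sigma)\,\eps'^2\sum_zx'_z\frac{d_z\vee\eps'}{\eps'}=\frac\eps2F(\eps')\;,
\]
where we used $1\leq(d_z\vee\eps)/\eps\leq(d_z\vee\eps')/\eps'$. Together with Step 1, this gives~\eqref{eq:rec}.\qed

\subsection{Proof of Corollary~\ref{cor:spider}}

The upper bound follows from Theorems~\ref{thm:local} and~\ref{thm:spider}. For the lower bound, take the instance of Appendix~\ref{app:instance} with $s=\sigma(G)$. If $T\geq16K^3$, then $T\eps\geq s/\eps$, so $D_T\geq s/\eps$. We conclude by~\eqref{eq:Hspider} and Theorem~\ref{thm:local}.

Theorem~\ref{thm:spider} shows that (a) and (b) are equivalent. The two graphs in (c) contain spiders with $s$ and $s-1$ legs respectively, so (b) implies (c). Conversely, by Ramsey's theorem, a spider with $4^s$ legs has $s$ knees that form an independent set or a clique. In the first case, these legs and the head induce the subdivided star. In the second, these legs induce the clique with pendant vertices.\qed

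\section{Proof of Theorem~\ref{thm:ptlower}}

Take a spider with $\sigma(G)$ legs. Some vertex $v$ of a smallest dominating set observes $s\geq\sigma(G)/\gamma(G)\geq5$ of its feet. This vertex lies outside the spider, since it observes more than one foot. Keep only these $s$ legs.

Let $\mu$ be the instance of Appendix~\ref{app:instance} for the smaller spider, except that $v$ has gap $s^{3/4}\eps\leq1/2$. Observing $v$ by itself costs at most $1/\eps$, so $H(\mu)\leq4\sqrt s/\eps$ as in~\eqref{eq:Hspider}.

Let $\nu^i=\mu^{f_i,\eps}$, whose minimal gap is $\eps$. Put mass $\eps^{-2}$ on the head and on $v$, and let every other arm outside the spider observe itself. This shows that
\[
H(\nu^i)\leq\frac1\eps+\frac{s^{3/4}+1}\eps+2K\leq\frac{4s^{3/4}}\eps\;.
\]

Fix a strategy, and let $t=s/(16\eps^2)=sK^2\leq T$ and $x_j=\E_\mu Z_j(t)$. Let $X$ be the total mass of $x$ outside the spider. We distinguish two cases.
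\begin{itemize}
\item Suppose that $X\geq1/(32\eps^2)$. All arms outside the spider have gap at least $s^{3/4}\eps$, so
\[
R_T(\mu)\geq\frac{s^{3/4}}{32\eps}\geq\frac{s^{1/4}}{128}H(\mu)\;.
\]
\item Otherwise, choose a leg with $x_{p_i}+x_{f_i}\leq t/s$. Then $x(N[f_i])\leq t/s+X\leq3/(32\eps^2)$. The event $\{Z_{f_i}(t)\geq t/2\}$ has probability at most $2/s\leq2/5$ under $\mu$. By~\eqref{eq:pinsker}, its probability under $\nu^i$ is at most $2/5+\sqrt{3/32}<3/4$. Hence
\[
R_T(\nu^i)\geq\frac14\cdot\frac{t\eps}2=\frac s{128\eps}\geq\frac{s^{1/4}}{512}H(\nu^i)\;.
\]
\end{itemize}
In both cases the ratio is at least $s^{1/4}/512$ on some instance.\qed

\section{Proof of Theorem~\ref{thm:ptupper}}

At most $T$ probes are started, so all intervals contain the true means with probability at least $1-2KTe^{-L/8}\geq1-1/T$. We work on this event. At all times, we then have
\begin{equation}\label{eq:gw}
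g_j\leq\Delta_j+w_j\qquad\text{and}\qquad\Delta_j\leq g_j+(\mu_*-\lo_*)\;.
\end{equation}
We will show that each phase costs at most $CL^3\rho H$.

\subsection*{Step 1: the state at the start of a phase}

We claim that $w\leq\Delta\vee\eps$ at the start of phase $\eps$. This is clear for $\eps=1$. If it holds for $\eps$, then $\mu_*-\lo_*\leq w_{a^*}\leq\eps$, and~\eqref{eq:gw} gives
\[
\{i:\Delta_i\leq\eps\}\subset S\subset\{i:\Delta_i\leq3\eps\}\;.
\]
Clearing makes the widths on $S$ at most $\eps/2$, while $w_i\leq\Delta_i$ outside $S$. This proves the claim for $\eps/2$.

If $|S|=1$, then $S=\{a^*\}$ and there is no further regret. Otherwise $\Dm\leq3\eps$. We rescale by setting $\delta=\Db/\eps$, $b=\eps H$ and $\xi=\eps^2x$, where $x$ solves $h(\Db)$. Then
\[
\xi(N[i])\geq\delta_i^{-2}\;,\qquad\ip\xi\delta=b\;,\qquad\delta\geq1/b\;,\qquad\delta_i\leq3\ \text{ on }S\;,\qquad b\geq1/3\;.
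\]
Moreover, $\Delta_j/\eps\leq\omega_j\leq3(\delta_j\vee1)\leq9b\delta_j$. It follows that
\begin{equation}\label{eq:xi}
9\xi(N[i])\geq1\ \text{ for }i\in S\;,\qquad\sum_j\xi_j\leq b^2\;,\qquad\ip\xi\omega\leq9b^2\;.
\end{equation}
We measure regret in \emph{units} of $L/\eps$. Probing $j$ at precision $r\eps$ costs at most $2(\Delta_j/\eps)/r^2$ units.

\subsection*{Step 2: the level $\lo_*$ after line 2}

We show that, except with conditional probability $2^{-L}$, line 2 ends with
\begin{equation}\label{eq:leader}
\frac{\mu_*-\lo_*}\eps\leq\frac{54b}V+\frac1{\sqrt{\rho B}}\;.
\end{equation}
Let $\beta=54b/V$. If $\beta\geq1$, this follows from Step 1. Otherwise, let $S'$ be the set of $i\in S$ such that $\delta_j>\beta$ for all $j\in N[i]$. Such arms $j$ have $\omega_j\leq3\delta_j/\beta$, so by~\eqref{eq:xi},
\[
y(S')\leq9\sum_{i\in S'}y_i\,\xi(N[i])\leq9\sum_{j\,:\,\delta_j>\beta}\xi_j\omega_j\leq\frac{27b}\beta=\frac V2\;.
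\]
With probability at least $1-2^{-L}$, one of the sampled arms is thus outside $S'$. Its probe observes an arm of gap at most $\beta\eps$, which gives~\eqref{eq:leader}.

Line 2 is executed at most $T$ times and $T2^{-L}\leq1/T$. From now on we assume that~\eqref{eq:leader} always holds.

\subsection*{Step 3: the cost of one value of $B$}

Clearing in line 1 costs at most $8(1+\log K)\rho B$ units. If it does not take place, then $\rho B<V\leq3K$, since $\omega\leq3$ on $S$. In particular, line 3 uses at most $1+\log_2(3\rho^2)\leq L$ values of $r$.

Line 2 costs at most $6L\rho B$ units. In line 3, fix $r$. A probe that brings $m$ widths down to at most $r\eps$ costs at most $2\omega_j/r^2\leq2\rho Bm/K$ units. Each arm is counted at most once for this $r$, so the line costs at most $2L\rho B$ units in total.

For line 4, note that $\min\{K,B^2\}$ is at most $K^{1/2}B=\rho^2B$ and at most $K^{1/4}B^{3/2}=\rho B^{3/2}$. Hence $\theta\geq1/\rho$ and $\theta\geq1/\sqrt B$. Using~\eqref{eq:gw}, \eqref{eq:leader} and $V>\rho B$, we get
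\[
\frac{\Delta_j}\eps\leq\frac{g_j}\eps+\Big(\frac{54b}B+1\Big)\theta\leq\Big(\frac{54b}B+1\Big)\pi_j\;.
\]
Clearing in line 4 therefore costs at most $8(1+\log K)\cdot54L\rho\,(54b+B)$ units. Altogether, one value of $B$ costs at most $CL^2\rho(b+B)$ units, and the term in $b$ is paid only once per phase.

\subsection*{Step 4: the phase ends as soon as $B\geq b$}

Suppose that $B\geq b$ and that line 4 is reached. Let $z=(9\xi)\wedge1$. By~\eqref{eq:xi}, $z$ is feasible for $\cov(S,\pi)$, and $\sum_jz_j\leq9\min\{K,B^2\}$. The surcharge thus contributes $\theta\sum_jz_j\leq9\rho B$ to $\ip z\pi$.

Call an arm $i$ \emph{late} if $w_i/\eps>2\rho\delta_i$ after line 3. By~\eqref{eq:gw}, the other arms have $g_i/\eps\leq3\rho\delta_i$, and they contribute at most $27\rho b$.

Let $i$ be late. Since $w_i/\eps\leq\delta_i\vee1$, we have $2\rho\delta_i<1$ and $g_i/\eps\leq2$, so $i$ contributes at most $2$. Let $r$ be the power of two in $[\rho\delta_i,2\rho\delta_i)$. As $\delta_i\geq1/b\geq1/B$, it lies in $[\rho/B,1]$, and $i$ belongs to
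\[
U_r=\{i\;:\;w_i>r\eps,\ \delta_i\leq r/\rho\}\;.
\]
When line 3 is over, $|N[j]\cap U_r|\leq K\omega_j/(\rho Br^2)$ for every $j$. By double counting and~\eqref{eq:xi},
\[
|U_r|\,\frac{\rho^2}{r^2}\leq\sum_{i\in U_r}\xi(N[i])=\sum_j\xi_j\,|N[j]\cap U_r|\leq\frac{9b^2K}{\rho Br^2}\;.
\]
Since $K=\rho^4$ and $b\leq B$, this gives $|U_r|\leq9\rho B$. There are thus at most $9L\rho B$ late arms, and
\[
\cov(S,\pi)\leq9\rho B+27\rho B+18L\rho B\leq54L\rho B\;.
\]
So line 4 clears $S$.

\subsection*{Step 5: conclusion}

By Step 4, the last value of $B$ is at most $\max\{1,2b\}\leq3b$. By Step 3, the phase costs at most $CL^2\rho b$ units, which is a regret of $CL^3\rho H$. A completed phase $\eps$ lasts at least $4/\eps^2$ rounds, so at most $L$ phases are started. The two discarded events add at most $2\leq2H$ to the regret. Hence $R_T(\mu)\leq CL^4\rho H(\mu)$.\qed

\end{document}
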